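\documentclass[oneside,a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{lemma}

\begin{document}
\title[The generalized Klingenberg lemma]{A short proof of the generalized Klingenberg lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klingenberg's lemma gives a geodesic loop at $p$ through a nearest cut point of $p$, unless that point is conjugate to $p$. Extending work of Innami, Shiohama and Soga, Xu proved a version for two points: if $x_0$ locally minimizes $d(p,\cdot)+d(\cdot,q)$ on the cut locus of $p$, and some minimal geodesic from $p$ to $x_0$ is free of conjugate points, then exactly one or two geodesics run from $p$ to $q$ through $x_0$ and are minimal on both sides of $x_0$. We give a short proof of this theorem. In place of lifting curves to the tangent space, it uses the first variation formula in a single direction, which exists because a line meets a sphere in at most two points.
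\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a complete connected Riemannian manifold with distance $d$, and geodesics have unit speed. Fix $p\in M$. The \emph{cut time} of a unit vector $v\in T_pM$ is
$$\sigma(v)=\sup\{t>0 : d(p,\exp_p tv)=t\}\in(0,\infty],$$
and the \emph{cut locus} $C_p$ consists of the points $\exp_p(\sigma(v)v)$ with $\sigma(v)<\infty$. Estimates of the injectivity radius usually start from the following fact.

\begin{lemma}[Klingenberg \cite{Kl}]\label{lem:K}
Suppose that $x_0$ is a point of $C_p$ nearest to $p$, and that it is not conjugate to $p$ along any minimal geodesic. Then precisely two minimal geodesics join $p$ to $x_0$, and they fit together at $x_0$ into a geodesic loop at $p$.
\end{lemma}

Innami, Shiohama and Soga \cite{ISS} brought in a second point $q$ and the function
$$F_{p;q}:C_p\to\mathbb R,\qquad F_{p;q}(x)=d(p,x)+d(x,q).$$
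They found a geodesic from $p$ to $q$ through each global minimum point of $F_{p;q}$, assuming that no minimal geodesic from $p$ contains a point conjugate to $p$. Xu \cite{Xu1} showed that a local minimum point and one non-conjugate minimal geodesic are enough. His two theorems are as follows.

\begin{thma}[Generalized Klingenberg lemma, \cite{Xu1}]
Let $q\in M\setminus C_p$, and let $x_0\in C_p$ be a local minimum point of $F_{p;q}$. Unless $x_0$ is conjugate to $p$ along all minimal geodesics from $p$ to $x_0$, there are at least one and at most two geodesics $\eta:[0,F_{p;q}(x_0)]\to M$ from $p$ to $q$ with $\eta(d(p,x_0))=x_0$.
\end{thma}

\begin{thmb}[Improved Klingenberg lemma, \cite{Xu1}]
Let $x_0\in C_p$ be a local minimum point of $d(p,\cdot)|_{C_p}$, and suppose that $x_0$ is not conjugate to $p$ along some minimal geodesic. Then precisely two minimal geodesics join $p$ to $x_0$, and they fit together at $x_0$ into a geodesic loop at $p$. This loop is a closed geodesic if, in addition, $p$ is a local minimum point of $d(x_0,\cdot)|_{C_{x_0}}$.
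\end{thmb}

Applications to the injectivity radius and the convexity radius are given in \cite{Xu1,Xu2}, and a version for submanifolds of reversible Finsler manifolds in \cite{BP}. The purpose of this note is to give a simpler proof of Theorems A and B.

The proof in \cite{Xu1} builds on an observation from \cite{ISS}: the sublevel sets of $d(p,\cdot)+d(\cdot,q)$ are star-shaped about $p$ and $q$. It reduces a local minimum to a global one, lifts families of minimal geodesics to $T_pM$, and passes to the limit by the Arzel\`a--Ascoli theorem. Xu later gave simplified proofs in \cite[Section~3]{Xu2}. For Theorem~B he joins two minimal geodesics from $p$ to $x_0$ by a short segment and shows that this segment misses $C_p$ if there is a corner at $x_0$. He then reaches a contradiction by lifting the segment through a local inverse of $\exp_p$ and locating the endpoint of the lift. He describes his proof for two points as resting on similar ideas. The argument below needs no connecting segments, no lifts, no local inverse of $\exp_p$ and no division into cases. One step gives both the existence of $\eta$ and the bound of two.

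Our starting point is the textbook proof of Lemma~\ref{lem:K} (see \cite[Chapter~13, Proposition~2.12]{dC}), from which we borrow the idea of finding a better cut point on a nearby geodesic that fails to minimize. In that proof one moves $x_0$ in a direction that shortens two minimal geodesics $\alpha$ and $\beta$. Either of the two may end up the longer, so both have to be deformed through geodesics, and both have to be non-conjugate.

What we add is to \emph{decide in advance which one ends up longer}. Let $\alpha$ be the non-conjugate geodesic, and let $\gamma$ be a minimal geodesic from $x_0$ to $q$. If the velocities of $\alpha,\beta,\gamma$ at $x_0$ are distinct, then they are not collinear. We can therefore move $x_0$ so that $\alpha$ becomes longer than $\beta$, while $\alpha$ followed by $\gamma$ becomes shorter than before. The deformed $\alpha$ then carries a cut point at which $F_{p;q}$ is smaller. The curves $\beta$ and $\gamma$ serve only to bound distances from above, so their conjugate points do not matter. The details occupy Section~2.

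\section{Proof of the generalized Klingenberg lemma}

We use three standard facts, all independent of Lemma~\ref{lem:K}.

\begin{enumerate}
\item[(F1)] The cut time $\sigma$ is continuous on the unit sphere of $T_pM$ \cite[Theorem~10.33]{Lee}.

\item[(F2)] Let $\alpha$ be a minimal geodesic from $p$ to $x\in C_p$. Then $\sigma(\alpha'(0))=d(p,x)$. If $x$ is not conjugate to $p$ along $\alpha$, then the differential of $\exp_p$ at $d(p,x)\alpha'(0)$ is invertible, and there is a second minimal geodesic from $p$ to $x$ \cite[Propositions~10.20 and 10.32]{Lee}.

\item[(F3)] (First variation formula \cite[Theorem~6.3]{Lee}.) Let $\eta:[0,r]\to M$ be a geodesic with $r>0$. Vary it smoothly, keeping $\eta(0)$ fixed and moving $\eta(r)$ with initial velocity $u$. Then the curve with parameter $s$ has length $r+s\langle u,\eta'(r)\rangle+o(s)$.
\end{enumerate}

For small $s$, any smooth curve $s\mapsto x_s$ with $x_0=\eta(r)$ is the curve of endpoints of such a variation: modify $\eta$ in a chart around $\eta(r)$. Thus (F3) also gives $d(\eta(0),x_s)\le r+s\langle u,\eta'(r)\rangle+o(s)$, where $u$ is the velocity of $x_s$ at $s=0$.

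Both theorems come from the next lemma.

\begin{lemma}\label{lem:main}
Let $x_0\ne q$ be a local minimum point of $F_{p;q}$ on $C_p$, and put $l=d(p,x_0)$. Let $\alpha\neq\beta$ be minimal geodesics from $p$ to $x_0$, with $x_0$ not conjugate to $p$ along $\alpha$. Then every minimal geodesic $\gamma$ from $x_0$ to $q$ satisfies
$$\gamma'(0)\in\{\alpha'(l),\beta'(l)\}.$$
\end{lemma}

\begin{proof}
Write $a=\alpha'(l)$, $b=\beta'(l)$ and $c=\gamma'(0)$. Since $\alpha\ne\beta$, we have $a\ne b$. Suppose that $c\notin\{a,b\}$. Three distinct points of a sphere are not collinear, so $a-b$ and $c-a$ are linearly independent. Hence there is $u\in T_{x_0}M$ with
\begin{equation}\label{eq:u}
\langle u,b\rangle<\langle u,a\rangle<\langle u,c\rangle .
\end{equation}
By (F2) we can choose $\xi\in T_pM$ so that, with $w_s=l\alpha'(0)+s\xi$, the curve $x_s=\exp_p w_s$ has velocity $u$ at $s=0$. Apply (F3) to the variation $t\mapsto\exp_p(tw_s/l)$ of $\alpha$, then to $\beta$, and then to $\gamma$ reversed:
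\begin{align*}
|w_s|&=l+s\langle u,a\rangle+o(s),\\
d(p,x_s)&\le l+s\langle u,b\rangle+o(s),\\
d(x_s,q)&\le d(x_0,q)-s\langle u,c\rangle+o(s).
\end{align*}
By \eqref{eq:u}, for all small $s>0$,
\begin{equation}\label{eq:two}
d(p,x_s)<|w_s|\qquad\text{and}\qquad |w_s|+d(x_s,q)<F_{p;q}(x_0).
\end{equation}

Put $v_s=w_s/|w_s|$. The first inequality in \eqref{eq:two} says that the geodesic $t\mapsto\exp_p tv_s$, $0\le t\le|w_s|$, from $p$ to $x_s$ is not minimal. It therefore contains the cut point $y_s=\exp_p(\sigma(v_s)v_s)$, and the second inequality gives
\begin{align*}
F_{p;q}(y_s)&\le d(p,y_s)+d(y_s,x_s)+d(x_s,q)\\
&\le |w_s|+d(x_s,q)<F_{p;q}(x_0).
\end{align*}
But $\sigma(v_s)\to\sigma(\alpha'(0))=l$ as $s\to0^+$, by (F1) and (F2), so $y_s\to x_0$. This contradicts the local minimality of $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Let $\alpha$ be a minimal geodesic from $p$ to $x_0$ along which the two points are not conjugate. By (F2) there is a second minimal geodesic $\beta$, which we fix. Put $l=d(p,x_0)$, and note that $q\ne x_0$ because $q\notin C_p$.

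Take any minimal geodesic $\gamma$ from $x_0$ to $q$. By Lemma~\ref{lem:main} it continues $\alpha$ or $\beta$ without a corner, and this gives a geodesic $\eta$ as required.

Conversely, let $\eta$ be any geodesic as in the theorem. Its part after time $l$ has length $d(x_0,q)$, so it is a minimal geodesic from $x_0$ to $q$. Lemma~\ref{lem:main} gives $\eta'(l)\in\{\alpha'(l),\beta'(l)\}$. As $\eta$ is determined by $\eta'(l)$, there are at most two such geodesics.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Let $\alpha$ be the non-conjugate minimal geodesic, and let $l=d(p,x_0)$. Apply Lemma~\ref{lem:main} with $q=p$, so that $F_{p;q}=2d(p,\cdot)$, and with $\gamma$ the reverse of $\alpha$. Since $\gamma'(0)=-\alpha'(l)\ne\alpha'(l)$, every minimal geodesic $\beta\ne\alpha$ from $p$ to $x_0$ satisfies $\beta'(l)=-\alpha'(l)$. Such a $\beta$ exists by (F2), and this equation shows that it is unique and forms a geodesic loop with $\alpha$.

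For the last assertion, recall that conjugacy along a geodesic is symmetric in its endpoints. We may thus exchange $p$ and $x_0$ in what was just proved, and conclude that the loop has no corner at $p$ either.
\end{proof}

\end{document}
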